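\documentclass[11pt]{amsart}

\usepackage{amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\subgrp}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ve}{\varepsilon}
\newcommand{\zero}{\overline{0}}
\newcommand{\one}{\overline{1}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\Hbul}{\opH^\bullet}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mr}{\M_r}
\newcommand{\Mone}{\M_1}
\newcommand{\Pev}{\PP_r^{\mathrm{ev}}}
\newcommand{\Gar}{\mathbb{G}_{a(r)}}
\newcommand{\NrG}{\mathcal{N}_r(G)}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\numberwithin{equation}{subsection}

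\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spectrum and support for elementary supergroup schemes]{A short proof of the spectrum and support theorem for infinitesimal elementary supergroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Drupieski and Kujawa proved that the cohomological spectrum of an infinitesimal elementary supergroup scheme $G$ of height $\leq r$ is homeomorphic to the variety $\NrG$ of homomorphisms $\Mr \rightarrow G$, and for $r=1$ they described support varieties inside $\NrG$ by means of injective dimension. We give a short proof of both statements that treats all $G$ and all $r$ at once. It uses neither the classification of elementary supergroup schemes nor any spectral sequence. Homomorphisms are parametrized by convolution, their images in the spectrum are read off from a single relation in the group algebra, and supports are identified by row operations on the Koszul factorization of that relation.
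\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $k$ be an algebraically closed field of characteristic $p \geq 3$. Support varieties are defined through cohomology, but they are usually computed by restriction to small test algebras. For finite groups this goes back to Quillen \cite{Quillen}, Carlson \cite{Carlson}, and Avrunin and Scott \cite{AS}. For an infinitesimal group scheme $G$ of height $\leq r$, Suslin, Friedlander, and Bendel \cite{SFB1,SFB2} recovered the cohomological spectrum $\abs{G}$, and the support variety $\abs{G}_M$ of each finite-dimensional module $M$, from the homomorphisms $\Gar \rightarrow G$.

For supergroups, Drupieski and Kujawa \cite{DK} replaced $\Gar$ by a non-algebraic supergroup scheme $\Mr$. They constructed a natural algebra map $\psi_r: H(G,k) \rightarrow k[\NrG]$, where $\NrG$ is the variety of homomorphisms $\Mr \rightarrow G$. Their main theorem concerns an infinitesimal \emph{elementary} supergroup scheme $G$ of height $\leq r$, and it has two parts. The first \cite[Corollaries 3.1.2 and 3.5.5]{DK} says that $\psi_r$ is injective modulo nilpotents and surjective onto $p^r$-th powers, so that it induces a homeomorphism
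	\[
	\Psi: \NrG \rightarrow \abs{G}.
	\]
The second \cite[Theorem 3.4.1]{DK} says that if $r=1$ and $M$ is a finite-dimensional $G$-supermodule, then
	\[
	\Psi^{-1}(\abs{G}_M) = \set{ \phi \in \NrG : \id_{\Mone}(\phi^*M) = \infty },
	\]
where $\id_{\Mone}$ is injective dimension among rational $\Mone$-supermodules. We reprove the two parts as Theorems \ref{theorem:spectrum} and \ref{theorem:support}, the second without the restriction on $r$.

The proof in \cite{DK} starts from the classification of elementary supergroup schemes by Benson, Iyengar, Krause, and Pevtsova (BIKP) \cite{BIKP1}. For each family it determines all homomorphisms from $\Mr$ by an induction in the coordinate algebra, and computes their effect on explicit cocycles. Supports are then examined one orbit of $\mathrm{Aut}(G)$ at a time, using several spectral sequences and cohomological finite generation. Drupieski and Kujawa later extended both parts to all infinitesimal unipotent supergroup schemes \cite{DK3}, building on these calculations and on the detection theorem of \cite{BIKP1}; we do not reprove that extension. In \cite{BIKP2}, BIKP developed rank varieties for elementary supergroup schemes from the classification and the theory of restriction to hypersurfaces. That work uses only the algebra structure of the group algebra $kG$, and so does not address $\NrG$.

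Our argument follows one relation. A homomorphism $\phi: \Mr \rightarrow G$ provides elements of $kG$ satisfying $\phi(u)^p + \phi(v)^2 = 0$. Write $kG = Q/I$, with $Q$ a polynomial ring and $\fn$ the ideal generated by its variables, and lift $\phi(u),\phi(v)$ to $a,b \in \fn$. We obtain a class
	\[
	[a^p+b^2] \in I/\fn I.
	\]
The coordinates of this class, together with the linear term of $b$, are the coordinates of $\Psi(\phi)$. The homomorphisms with a given value of $\phi(v)$ form a coset of the group of one-parameter subgroups of $G$, and from this one sees that $\phi$ can be recovered from $\Psi(\phi)$ by extracting $p^r$-th roots. That proves the first part. For the second, the relation defines a square-zero operator on $M^{\oplus 4}$. We show by row operations that the exactness of such an operator is a test for support over a complete intersection. We then apply the test twice to the same operator, once over $kG$ and once over $k[u,v]/\subgrp{u^p+v^2}$.

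Several of the ideas are borrowed. That supports over a complete intersection are governed by classes in $I/\fn I$ is due to Avramov \cite{Avramov}; see also \cite{AB,AI}. Proposition \ref{prop:test} is a form of that principle, with a direct proof. The element $a^p+b^2$, and a square-zero matrix detecting finite flat dimension over $k[u,v]/\subgrp{u^p+v^2}$, both appear up to signs in \cite[\S\S3--4]{BIKP2}, which is the work closest to our treatment of supports. Matrix factorizations are due to Eisenbud \cite{Eisenbud} and are used in this subject in \cite{DK3}. The row operations are those of Khovanov and Rozansky \cite{KR}. Apart from the definitions recalled below and basic homological algebra, the proof relies on three textbook facts about group schemes, stated in Section \ref{subsection:groupalgebra}, and on Tate's resolution \cite{Tate}.

\subsection{Organization of the paper}

In Section \ref{section:homomorphisms} we present $kG$ as a complete intersection and parametrize $\NrG$. Section \ref{subsection:Tate} recalls Tate's resolution, and Section \ref{subsection:spectrum} proves the first part of the theorem. Section \ref{subsection:Koszul} contains the test for support, from which the second part is deduced in Section \ref{subsection:support}.

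\subsection{Conventions} \label{subsection:conventions}

The word `commutative' is used in the ordinary, ungraded sense. We write $V^\#$ for the dual of a vector space $V$, and $B^+$ for the augmentation ideal of a Hopf algebra $B$. A finite supergroup scheme $G$ has height $\leq r$ if $\xi^{p^r} = 0$ for all $\xi \in k[G]^+$.

The coordinate algebra $k[\Mr]$ is the graded dual of the Hopf superalgebra
	\[
	\PP_r = k[u_0,\ldots,u_{r-1},v]/\subgrp{u_0^p,\ldots,u_{r-2}^p,u_{r-1}^p+v^2}, \qquad \deg(u_i) = 2p^i, \quad \deg(v) = p^r;
	\]
see \cite[\S3.1]{DK2} or \cite[\S2.1]{DK3}. We call this grading internal, and we set $u = u_{r-1}$. The elements $v$ and $u^p$ are primitive. The even part $\Pev$, which is generated by the $u_i$, is a commutative and cocommutative Hopf subalgebra. Its quotient $\Pev/\subgrp{u^p} = \PP_r/\subgrp{v}$ is $k\Gar = (k[\theta]/\subgrp{\theta^{p^r}})^\#$, where $\theta$ is primitive and $u_i$ extracts the coefficient of $\theta^{p^i}$. For $r \geq 2$ one has $\PP_r/\subgrp{u_0} \cong \PP_{r-1}$.

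Let $\M_{r;s}$ be the supergroup scheme with group algebra $\PP_r/\subgrp{u^{p^s}}$. A finite supergroup scheme $G$ is \emph{elementary} if it is a quotient of some $\M_{r';s} \times (\mathbb{Z}/p)^t$. If $G$ is infinitesimal, then the constant factor maps trivially, so $kG$ is a local Hopf quotient of $\PP_{r'}$.

When $kG$ is local, every Hopf superalgebra map $\phi: \PP_r \rightarrow kG$ vanishes in large internal degrees. By duality, $\NrG$ is then the set of all such maps. Its coordinate algebra $k[\NrG]$ is the algebra of functions generated by the \emph{matrix coefficients} $\phi \mapsto \xi(\phi(a))$, for $a \in \PP_r$ and $\xi \in k[G]$. This agrees with \cite[Definition 2.3.6]{DK}, because the scheme of homomorphisms $\M_{r;s} \rightarrow G$ is closed in the space of linear maps $k\M_{r;s} \rightarrow kG$.

The spectrum $\abs{G}$ is the maximal ideal spectrum of the commutative algebra $H(G,k) = \opH^{\mathrm{ev}}(G,k)_{\zero} \oplus \opH^{\mathrm{odd}}(G,k)_{\one}$, and $\abs{G}_M$ is the zero set of the kernel $I_M$ of $H(G,k) \rightarrow \Ext_G^\bullet(M,M)$. To define $\psi_r$, recall from \cite[Proposition 3.2.1]{DK2} that $\Hbul(\Mr,k)$ has as a basis the monomials in
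	\[
	k[x_1,\ldots,x_{r-1},y] \otimes \Lambda(\lambda_1,\ldots,\lambda_r).
	\]
The cohomological degrees of $x_i$, $y$, $\lambda_i$ are $2$, $1$, $1$, their internal degrees are $2p^i$, $p^r$, $2p^{i-1}$, and $y$ is represented by the functional dual to $v$. Let $\ve: \Hbul(\Mr,k) \rightarrow k$ be the algebra map sending $y$ to $1$ and the other displayed generators to $0$. Evaluated at a point $\phi \in \NrG$, the definition in \cite[\S2.4]{DK} reads
	\begin{equation} \label{eq:psi}
	\psi_r(\zeta)(\phi) = \ve(\phi^*\zeta).
	\end{equation}
Thus $\psi_r$ is natural in $G$. We use the structure of $\Hbul(\Mr,k)$ only to interpret this definition.

Let $R$ be $kG$ or $\PP_1$. Composing an odd homomorphism of $R$-supermodules with the parity involution of its target makes it $R$-linear in the ordinary sense. Hence $\Ext$ groups of supermodules coincide with those of the underlying modules, and in particular $\Hbul(G,N) = \Ext_{kG}^\bullet(k,N)$. Cup products with classes in $\Hbul(G,k)$ become Yoneda products, up to signs that depend only on degrees and parities. Such signs do not affect homogeneous generating sets or annihilators. The ring $\Hbul(G,k)$ is graded-commutative with respect to both degree and parity; see \cite[\S2]{DK1} for this background. We evaluate cohomology classes on cycles $\sum [a_1|\cdots|a_m]$ of the normalized bar complex, fixing the sign of the pairing in degree $2$ so that $\zeta^2([a|b]) = \zeta(a)\zeta(b)$ for odd $1$-cocycles $\zeta$.

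\section{Group algebras and homomorphisms} \label{section:homomorphisms}

From now on, $G$ is an infinitesimal elementary supergroup scheme of height $\leq r$. Set $A = kG$, and let $C$ be the even part of $A$.

\subsection{The group algebra} \label{subsection:groupalgebra}

We use the following facts about a finite-dimensional, purely even, commutative Hopf algebra $D$.
	\begin{enumerate}
	\item[(H1)] If $D$ is local, then $D \cong k[t_1,\ldots,t_n]/\subgrp{t_1^{pq_1},\ldots,t_n^{pq_n}}$ as an algebra, for some powers $q_i \geq 1$ of $p$ \cite[\S14.4]{Waterhouse}.
	\item[(H2)] Suppose $D$ is cocommutative, and let $J$ be a Hopf ideal. Let $B \subseteq D$ be the coordinate Hopf algebra of the quotient group scheme $\Spec(D)/\Spec(D/J)$. Then $D$ is flat over $B$, and $J = B^+D$. A map of commutative Hopf algebras $D' \rightarrow D$ that carries $(D')^+$ into $J$ has its image in $B$ \cite[Chapters 14--16]{Waterhouse}.
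	\item[(H3)] If $a^p = 0$ for all $a \in D^+$, then $D^\#$ is the restricted enveloping algebra of its Lie algebra $(D^+/(D^+)^2)^\#$ of primitive elements \cite[II, \S7, no.~4]{DG}.
	\end{enumerate}

\begin{lemma} \label{lemma:structure}
There is a surjective Hopf superalgebra map $\pi: \PP_r \rightarrow A$. Set $z = \pi(u)$ and $w = \pi(v)$. Then $C$ is a Hopf subalgebra of $A$, the odd primitive elements of $A$ are the scalar multiples of $w$, and either $w = 0$ and $A = C$, or $A$ is free over $C$ with basis $1,w$.
\end{lemma}

\begin{proof}
There is a surjection $\pi: \PP_{r'} \rightarrow A$ for some $r'$, and we may assume $r' \geq r$ because $\PP_{r'}$ is a quotient of $\PP_{r'+1}$. Suppose $r' > r$, and let $\xi \in k[G]^+$. Then $\pi^*(\xi)$ is $\xi(\pi(u_0)) \cdot \theta$ plus terms of higher internal degree. Since $\xi^{p^r} = 0$, while $\theta^{p^r} \neq 0$ in $k[\M_{r'}]$, we get $\xi(\pi(u_0)) = 0$. So $\pi$ factors through $\PP_{r'}/\subgrp{u_0} \cong \PP_{r'-1}$, and by repetition we reach $r' = r$.

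Now $C = \pi(\Pev)$ is a local Hopf subalgebra, and $A = C \oplus Cw$. Suppose $w \neq 0$. The annihilator of $w$ in $C$ lies in $C^+$, so there is a functional $\xi$ on $A$ that vanishes on $C \oplus C^+w$ and has $\xi(w) = 1$. Since $w$ is primitive, $(1 \otimes \xi)\Delta(aw) = a$ for all $a \in C$. Hence $aw = 0$ only if $a = 0$, and $aw$ is primitive only if $a \in k$.
\end{proof}

Write $C = k[t_1,\ldots,t_n]/\subgrp{t_1^{pq_1},\ldots,t_n^{pq_n}}$ as in (H1), and lift $z$ to a polynomial $\tilde{z}$ in $t_1,\ldots,t_n$. If $w \neq 0$, then sending $t_0$ to $w$ gives a presentation
	\begin{equation} \label{eq:presentation}
	A = k[t_0,\ldots,t_n]/\subgrp{f_0,\ldots,f_n}, \qquad f_0 = t_0^2 + \tilde{z}^p, \quad f_i = t_i^{pq_i} \ \ (1 \leq i \leq n).
	\end{equation}
The sequence $f_1,\ldots,f_n,f_0$ is regular, since each term is monic in a new variable. \emph{If $w=0$, then $t_0$, $f_0$, and the classes $y_G$ and $\chi_0$ attached to them below are to be omitted, and the parameter $\mu$ is to be set equal to $0$.} Nothing else changes in that case.

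\subsection{Homomorphisms from \texorpdfstring{$\Mr$}{Mr}}

Set
	\[
	J = \set{ a \in C : a^p = 0} = \subgrp{t_1^{q_1},\ldots,t_n^{q_n}}.
	\]
The elements $t_i^{q_i}$ form a basis of $J/C^+J$. Every element of $(k\Gar)^+$ has $p$-th power zero, so every Hopf algebra map $k\Gar \rightarrow C$ carries $(k\Gar)^+$ into $J$.

\begin{lemma} \label{lemma:oneparameter}
For each $c \in k^n$ there is a unique Hopf algebra map $\nu_c: k\Gar \rightarrow C$ such that
	\[ \textstyle
	\nu_c(u) \equiv \sum_{i=1}^n c_i^{1/p} \, t_i^{q_i} \pmod{C^+J}.
	\]
The matrix coefficients of $\nu_c$ are polynomials in $c_1^{1/p^r},\ldots,c_n^{1/p^r}$.
\end{lemma}

\begin{proof}
The $p$-th power map is a semilinear Hopf endomorphism of $C$ and $k$ is perfect, so $J$ is a Hopf ideal. Let $B \subseteq C$ be as in (H2). Every Hopf algebra map $\nu: k\Gar \rightarrow C$ has its image in $B$. By flatness $J \cong B^+ \otimes_B C$, and hence $J/C^+J \cong B^+/(B^+)^2$. Since $B^+ \subseteq J$, (H3) shows that $B^\#$ is the restricted enveloping algebra of $L = (J/C^+J)^\#$. The algebra $B^\#$ is a purely even quotient of $k[G]$, so $L$ is abelian and $\ell^{p^r} = 0$ for all $\ell \in L$.

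By duality, to give $\nu$ is to give a linear map from $L$ to the primitive elements of $k[\theta]/\subgrp{\theta^{p^r}}$,
	\[ \textstyle
	\ell \mapsto \sum_{i=0}^{r-1} \alpha_i(\ell) \cdot \theta^{p^{r-1-i}},
	\]
that commutes with $p$-th powers. Here $\alpha_0 \in L^\# = J/C^+J$ is the class of $\nu(u)$. Commuting with $p$-th powers means that $\alpha_{i+1}(\ell)^p = \alpha_i(\ell^p)$ for $0 \leq i < r$, where $\alpha_r = 0$. Because $\ell^{p^r} = 0$, these equations have exactly one solution for each $\alpha_0$, namely the linear functionals $\alpha_i(\ell) = \alpha_0(\ell^{p^i})^{1/p^i}$. The last assertion follows from this formula, since $L$ generates the algebra $B^\#$.
\end{proof}

\begin{proposition} \label{prop:parametrize}
There is a surjective map $(\mu,c) \mapsto \phi_{\mu,c}$ from $k \times k^n$ onto $\NrG$ such that
	\begin{equation} \label{eq:phi} \textstyle
	\phi_{\mu,c}(v) = \mu w \quad \text{and} \quad \phi_{\mu,c}(u) \equiv \mu^{2/p} z + \sum_{i=1}^n c_i^{1/p} \, t_i^{q_i} \pmod{C^+J},
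	\end{equation}
and such that the matrix coefficients of $\phi_{\mu,c}$ are polynomials in $\mu^{1/p^r},c_1^{1/p^r},\ldots,c_n^{1/p^r}$.
\end{proposition}

\begin{proof}
Let $\pi_\mu: \Pev \rightarrow C$ be the Hopf algebra map that equals $(\mu^{1/p^r})^d \cdot \pi$ in internal degree $d$. Then $\pi_\mu(u) = \mu^{2/p}z$ and $\pi_\mu(u^p) = -\mu^2w^2$. We have $\PP_r = \Pev[v]/\subgrp{u^p+v^2}$. So by Lemma \ref{lemma:structure}, an element $\phi \in \NrG$ amounts to a value $\phi(v) = \mu w$ together with a Hopf algebra map $\phi': \Pev \rightarrow C$ such that $\phi'(u^p) = \pi_\mu(u^p)$.

Both $\Pev$ and $C$ are commutative and cocommutative, so the Hopf algebra maps between them form an abelian group under the convolution product $*$. Evaluation at the primitive element $u^p$ is a homomorphism from this group to $(C,+)$. Its kernel consists of the maps that factor through $\Pev/\subgrp{u^p} = k\Gar$, that is, of the $\nu_c$. Thus for a given $\mu$, the possible $\phi'$ are exactly the products $\pi_\mu * \nu_c$. Let $\phi_{\mu,c}$ be the corresponding element of $\NrG$. Its matrix coefficients have the stated form because those of $\pi_\mu$ and $\nu_c$ do. Finally, $\Delta(u) - u \otimes 1 - 1 \otimes u$ lies in $(\Pev)^+ \otimes (\Pev)^+$, so $(\pi_\mu * \nu_c)(u) \equiv \pi_\mu(u) + \nu_c(u)$ modulo $C^+J$.
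\end{proof}

\section{Spectrum and support} \label{section:cohomology}

\subsection{Tate's resolution} \label{subsection:Tate}

Let $Q$ be a polynomial ring over $k$ in finitely many variables $t_i$, and let $\fn$ be the ideal they generate. Let $I$ be generated by a regular sequence of elements $f_j \in \fn^2$, and set $R = Q/I$. The $f_j$ form a basis of $I/\fn I$. The two cases we need are $R = A$ and $R = \PP_1$.

Write $f_j = \sum_i g_{ji}t_i$ with $g_{ji} \in \fn$. By Tate's theorem \cite[Theorem 4]{Tate}, one obtains an $R$-free resolution $T$ of $k$ by adjoining to $R$ exterior variables $X_i$ of degree $1$ and divided power variables $Y_j$ of degree $2$, with $dX_i = t_i$ and $dY_j = \sum_i g_{ji}X_i$. Let $\Lambda$ be the exterior algebra on variables $e_i$ dual to the $X_i$, and let $S$ be the polynomial algebra on variables $\chi_j$ dual to the $Y_j$. Then for each $R$-module $N$,
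	\begin{equation} \label{eq:Tate} \textstyle
	\Hom_R(T,N) = S \otimes \Lambda \otimes N, \qquad d = \sum_i \big( t_i e_i + \sum_j \chi_j g_{ji} \partial_i \big).
	\end{equation}
Here $e_i$ acts by left multiplication and $\partial_i$ by contraction, so that $e_i\partial_l + \partial_l e_i = \delta_{il}$. For $N=k$ the differential is zero, and $\Ext_R^\bullet(k,k) = S \otimes \Lambda$ as an $S$-module. The operator $\chi_j$ is dual to a chain endomorphism of $T$, so it acts on $\Ext_R^\bullet(k,N)$ as the Yoneda product with the class $\chi_j \in \Ext_R^2(k,k)$.

The next lemma is well known; its first part is due to Sj\"odin \cite{Sjodin}.

\begin{lemma} \label{lemma:Ext} \
	\begin{enumerate}
	\item \label{item:generators} The algebra $\Ext_R^\bullet(k,k)$ is generated by $\Ext_R^1(k,k)$ and the $\chi_j$.
	\item \label{item:evaluate} Let $a_l,b_l \in \fn$ and $c_j \in k$ satisfy $\sum_l a_lb_l \equiv \sum_j c_jf_j$ modulo $\fn I$. Then $\chi_j$ takes the value $c_j$ on the cycle $\sum_l [a_l|b_l]$ of the bar complex of $R$.
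	\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_{ji} = \sum_l h_{jil}t_l$. The operator $e_i - \sum_{j,l} \chi_j h_{jil} \partial_l$ anticommutes with $d$ on $\Hom_R(T,R)$. It is therefore dual to a chain endomorphism of $T$ of degree $-1$, and it acts on $\Ext_R^\bullet(k,k) = S \otimes \Lambda$ as the product with a class of degree $1$, up to sign. Modulo the $\chi_j$ this operator is $e_i$, so \eqref{item:generators} follows by induction on degree.

A comparison map from $T$ to the normalized bar resolution is given in low degrees by
	\[ \textstyle
	X_i \mapsto [t_i], \qquad X_iX_l \mapsto [t_i|t_l] - [t_l|t_i] \quad (i<l), \qquad Y_j \mapsto \sum_i [g_{ji}|t_i].
	\]
So the last two families give a basis of $\Tor_2^R(k,k) = \ker(\fm \otimes_R \fm \rightarrow \fm)$, where $\fm = \fn/I$, and $\chi_j$ is the coordinate belonging to $Y_j$. Multiplication in $Q$ induces a linear map $\fm \otimes_R \fm \rightarrow \fn^2/\fn I$. This map kills the image of $X_iX_l$, sends the image of $Y_j$ to $f_j$, and sends $\sum_l [a_l|b_l]$ to $\sum_j c_jf_j$. This proves \eqref{item:evaluate}.
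\end{proof}

\subsection{The cohomological spectrum} \label{subsection:spectrum}

Take $R = A$, with the presentation \eqref{eq:presentation}. The $f_j$ are even, so the classes $\chi_j$ are even by Lemma \ref{lemma:Ext}\eqref{item:evaluate}, and $S \subseteq H(G,k)$. The odd part of $\opH^1(G,k) = (\fn/\fn^2)^\#$ is spanned by the functional $y_G$ that extracts the coefficient of $t_0$.

\begin{lemma} \label{lemma:HGk}
Modulo its nilradical, $H(G,k)$ is generated by $y_G,\chi_1,\ldots,\chi_n$. Every homogeneous element of $H(G,k)$ has a positive power in $S$.
\end{lemma}

\begin{proof}
The value of $y_G^2$ on a cycle $\sum_l [a_l|b_l]$ is the coefficient of $t_0^2$ in $\sum_l a_lb_l$. This coefficient is $1$ for $f_0$, and is $0$ for the other $f_j$ and for elements of $\fn I$. So $y_G^2 = \chi_0$ by Lemma \ref{lemma:Ext}\eqref{item:evaluate}. By Lemma \ref{lemma:Ext}\eqref{item:generators}, $H(G,k)$ is then spanned by monomials in $y_G,\chi_1,\ldots,\chi_n$ and even classes of degree $1$. A monomial involving one of the latter squares to zero by graded-commutativity, which proves the first assertion. It follows that if $\zeta$ is homogeneous, then $\zeta^2$ is the sum of an element of $S$ and a nilpotent element. Hence $\zeta^{2p^e} \in S$ for $e \gg 0$.
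\end{proof}

\begin{lemma} \label{lemma:relation}
Let $\phi \in \NrG$, and let $a,b \in \fn$ be lifts of $\phi(u)$ and $\phi(v)$. Then
	\[ \textstyle
	\psi_r(y_G)(\phi) = y_G(b) \quad \text{and} \quad a^p + b^2 \equiv \sum_j \psi_r(\chi_j)(\phi) \cdot f_j \pmod{\fn I}.
	\]
\end{lemma}

\begin{proof}
In the bar complex of $\PP_r$, the chains $\gamma_1 = [v]$ and $\gamma_2 = [u^{p-1}|u] + [v|v]$ are cycles, and $\gamma_m$ has internal degree $mp^r$. The class $y^m$ takes the value $1$ on $\gamma_m$. Every other basis monomial of $\opH^m(\Mr,k)$ has internal degree less than $mp^r$, and so vanishes on $\gamma_m$. Thus for $m = 1,2$, the map $\ve$ is evaluation on $\gamma_m$. By \eqref{eq:psi}, $\psi_r(y_G)(\phi)$ is the value of $y_G$ on $[b]$, and $\psi_r(\chi_j)(\phi)$ is the value of $\chi_j$ on $[a^{p-1}|a]+[b|b]$. Since $a^p+b^2 \in I$, Lemma \ref{lemma:Ext}\eqref{item:evaluate} finishes the proof.
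\end{proof}

\begin{theorem} \label{theorem:spectrum}
Let $G$ be an infinitesimal elementary supergroup scheme of height $\leq r$. Then the kernel of $\psi_r: H(G,k) \rightarrow k[\NrG]$ is the nilradical, and the image contains the $p^r$-th power of every element of $k[\NrG]$. Consequently, the natural morphism $\Psi: \NrG \rightarrow \abs{G}$ is a homeomorphism.
\end{theorem}

\begin{proof}
By \eqref{eq:phi}, we may lift $\phi_{\mu,c}(u)$ and $\phi_{\mu,c}(v)$ to $a = \mu^{2/p}\tilde{z} + \sum_{i=1}^n h_it_i^{q_i}$ and $b = \mu t_0$, where $h_i \in Q$ has constant term $c_i^{1/p}$. Then
	\[ \textstyle
	a^p + b^2 = \mu^2 f_0 + \sum_{i=1}^n h_i^pf_i \equiv \mu^2f_0 + \sum_{i=1}^n c_if_i \pmod{\fn I},
	\]
so Lemma \ref{lemma:relation} gives
	\begin{equation} \label{eq:coordinates}
	\psi_r(y_G)(\phi_{\mu,c}) = \mu \quad \text{and} \quad \psi_r(\chi_i)(\phi_{\mu,c}) = c_i \quad (1 \leq i \leq n).
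	\end{equation}
Since $\mu$ and $c$ are arbitrary, no nonzero polynomial in $y_G,\chi_1,\ldots,\chi_n$ lies in the kernel of $\psi_r$. As $k[\NrG]$ is reduced, Lemma \ref{lemma:HGk} shows that the kernel is the nilradical. By Proposition \ref{prop:parametrize}, the $p^r$-th power of any function in $k[\NrG]$ is a polynomial in $\mu$ and $c$, and so lies in the image by \eqref{eq:coordinates}. A map of finitely generated commutative $k$-algebras with these two properties induces a homeomorphism of maximal ideal spectra.
\end{proof}

\begin{remark}
Formula \eqref{eq:coordinates} replaces the case-by-case formulas of \cite[Corollary 3.1.2]{DK}. For example, if $G = \M_{r;s}$ with $s \geq 2$, then the $t_i^{q_i}$ may be taken to be $u_0,\ldots,u_{r-2},u^{p^{s-1}}$. For the homomorphism $\phi$ labeled $(\mu,a_0,\ldots,a_{r-1},b_s)$ in \cite{DK}, their coefficients in $\phi(u)$ are $a_{r-1},a_{r-2}^p,\ldots,a_1^{p^{r-2}},b_s$. So $c_i = a_{r-i}^{p^i}$ for $i<r$ and $c_r = b_s^p$, which are the values found there.
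\end{remark}

\subsection{Koszul factorizations} \label{subsection:Koszul}

Let $R = Q/I$ be as in Section \ref{subsection:Tate}, and let $N$ be a finite-dimensional $R$-module on which $\fn$ acts nilpotently. By \eqref{eq:Tate}, $\Ext_R^\bullet(k,N)$ is a finitely generated graded $S$-module. Let $V_R(N)$ be its support, that is, the zero set of its annihilator in the affine space with coordinates $\chi_j$.

\begin{definition}
A \emph{relation} is a finite list $\rho$ of pairs $(a_l,b_l) \in \fn \times \fn$, $1 \leq l \leq m$, whose \emph{value} $\sum_l a_lb_l$ lies in $I$. Its Koszul factorization on $N$ is
	\[ \textstyle
	K(\rho,N) = \Lambda(e_1,\ldots,e_m) \otimes N, \qquad d = \sum_l (a_le_l + b_l\partial_l).
	\]
The operator $d^2$ is multiplication by the value of $\rho$, and so is zero. We call $K(\rho,N)$ \emph{exact} if its homology $\ker(d)/\im(d)$ vanishes.
\end{definition}

\begin{proposition} \label{prop:test}
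Let $\rho$ be a relation whose value is congruent to $\sum_j c_jf_j$ modulo $\fn I$, with $c_j \in k$. Then $K(\rho,N)$ is exact if and only if the point $c = (c_j)$ is not in $V_R(N)$.
\end{proposition}

\begin{proof}
The following operations on $\rho$ affect neither its value nor the exactness of $K(\rho,N)$.
	\begin{enumerate}
	\item[(i)] \emph{Reordering the pairs, or interchanging $a_l$ and $b_l$.} The first permutes the $e_l$. The second replaces $d$ by the negative of its conjugate under the invertible operator $e_l - \partial_l$.
	\item[(ii)] \emph{Replacing $(a_1,b_1),(a_2,b_2)$ by $(a_1+ha_2,b_1),(a_2,b_2-hb_1)$, for $h \in Q$.} This conjugates $d$ by the change of basis $e_2 \mapsto e_2+he_1$.
	\item[(iii)] \emph{Inserting or deleting a pair $(a,0)$.} Insertion replaces $K(\rho,N)$ by the mapping cone of multiplication by $a$. The cone is exact if and only if $a$ acts bijectively on the homology of $K(\rho,N)$. Since $a$ acts nilpotently, this happens if and only if that homology is zero.
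	\end{enumerate}
Write $\sim$ for the equivalence these operations generate. For $a,a',b \in \fn$ and $h \in Q$, operations (iii) and (ii) give, inside any relation,
	\[
	(a+ha',b) \ \sim \ (a+ha',b),(a',0) \ \sim \ (a,b),(a',hb).
	\]
Taking $h=1$ or $a=0$, we obtain
	\[
	(a+a',b) \ \sim \ (a,b),(a',b) \qquad \text{and} \qquad (ha',b) \ \sim \ (a',hb).
	\]
By (i), these rules also hold with the two entries interchanged. Use the first rule to expand $\rho$ into pairs of scalar multiples of monomials. Consider such a pair, with product $\kappa\omega$, where $\kappa \in k$ and $\omega$ is a monomial. Let $t$ be the first variable dividing $\omega$. By (i) and the second rule, the pair can be changed to $(t,\kappa\omega/t)$. Now merge the pairs that have the same $\omega$, and delete those in which the coefficient has become zero. Up to order, the resulting list depends only on the value of $\rho$.

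Moreover, inserting a pair $(a,f)$ with $f \in I$ has the same effect on $K(\rho,N)$ as inserting $(a,0)$. Hence exactness depends only on the value of $\rho$ modulo $\fn I$.

We may therefore assume that $\rho$ consists of the pairs $(t_i,\sum_j c_jg_{ji})$. Then $K(\rho,N)$ is the quotient of the complex \eqref{eq:Tate} by the elements $\chi_j-c_j$. That complex is free of finite rank over $S$. Localize it at $c$, and divide by these elements one at a time. At each stage we have a finitely generated differential module $W$ over the local ring $S_c$, on which the next element $x = \chi_j-c_j$ acts injectively. By the homology sequence of
	\[
	0 \longrightarrow W \stackrel{x}{\longrightarrow} W \longrightarrow W/xW \longrightarrow 0,
	\]
the quotient $W/xW$ is exact if and only if $x$ acts bijectively on the homology of $W$. By Nakayama's lemma, this holds if and only if $W$ is exact. So $K(\rho,N)$ is exact if and only if $\Ext_R^\bullet(k,N)_c = 0$.
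\end{proof}

\subsection{Support varieties} \label{subsection:support}

By duality, a finite-dimensional rational $\Mone$-supermodule is the same as a finite-dimensional supermodule over $\PP_1 = k[u,v]/\subgrp{u^p+v^2}$ on which $u$ and $v$ act nilpotently. Let $\rho_0$ be the relation $(u^{p-1},u),(v,v)$ for this presentation of $\PP_1$.

\begin{lemma} \label{lemma:id}
For a finite-dimensional rational $\Mone$-supermodule $N$, the following are equivalent:
	\begin{enumerate}
	\item $\id_{\Mone}(N) < \infty$.
	\item $\opH^i(\Mone,N) = 0$ for $i \gg 0$.
	\item $K(\rho_0,N)$ is exact.
	\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible rational $\Mone$-supermodules are trivial, so $\opH^i(\Mone,N)$ is the socle of the $i$-th term of a minimal injective resolution of $N$. A nonzero rational supermodule has a nonzero socle, so (1) and (2) are equivalent.

Let $F$ be a resolution of $k$ by finitely generated graded free $\PP_1$-modules. Its graded dual $F^\vee$ resolves $k$ by sums of copies of $k[\Mone]$, up to parity. So $N \otimes F^\vee$ is an injective resolution of $N$; cf.\ \cite[I.3.10]{Jantzen}. The invariants in $N \otimes F_i^\vee$ are the $\PP_1$-homomorphisms $F_i \rightarrow N$ that vanish in large internal degrees. All homomorphisms do so, because $u$ and $v$ act nilpotently on $N$. Thus $\Hbul(\Mone,N) \cong \Ext_{\PP_1}^\bullet(k,N)$. This is a finitely generated graded module over a polynomial ring in one variable, so it vanishes in large degrees if and only if $1 \notin V_{\PP_1}(N)$. By Proposition \ref{prop:test}, that is equivalent to (3).
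\end{proof}

For $\phi \in \NrG$ and a finite-dimensional $G$-supermodule $M$, let $\phi^*M$ be the rational $\Mone$-supermodule obtained by letting $u,v \in \PP_1$ act on $M$ as $\phi(u_{r-1})$ and $\phi(v)$. For $r=1$ this is the usual pullback.

\begin{theorem} \label{theorem:support}
Let $G$ be an infinitesimal elementary supergroup scheme of height $\leq r$, and let $M$ be a finite-dimensional rational $G$-supermodule. Then
	\[
	\Psi^{-1}(\abs{G}_M) = \set{ \phi \in \NrG : \id_{\Mone}(\phi^*M) = \infty }.
	\]
In particular, the right-hand side is closed in $\NrG$. For $r=1$ it is also the set of $\phi$ such that $\Ext_{\Mone}^i(\phi^*M,\phi^*M) \neq 0$ for infinitely many $i$.
\end{theorem}

\begin{proof}
For a finite-dimensional $G$-supermodule $N$, let $Z(N) \subseteq \abs{G}$ be the zero set of the annihilator of $\Hbul(G,N)$ in $H(G,k)$. We first recall why
	\begin{equation} \label{eq:supports}
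	\abs{G}_M = Z(\End_k(M)) = Z(M).
	\end{equation}
The ideal $I_M$ is the annihilator of $\Hbul(G,\End_k(M)) = \Ext_G^\bullet(M,M)$. It also annihilates $\Hbul(G,M)$, on which $H(G,k)$ acts through $\Ext_G^\bullet(M,M)$. Conversely, since $A$ is local, $\End_k(M) = M \otimes M^\#$ has a finite filtration whose factors are copies of $M$, up to parity. So a class that annihilates $\Hbul(G,M)$ has a power that annihilates $\Hbul(G,\End_k(M))$. This proves \eqref{eq:supports}.

Now let $\phi \in \NrG$, let $a,b \in \fn$ be lifts of $\phi(u)$ and $\phi(v)$, and let $\rho$ be the relation $(a^{p-1},a),(b,b)$ for $A$. Then $K(\rho,N)$ and $K(\rho_0,\phi^*N)$ are the same vector space with the same differential. By Lemma \ref{lemma:HGk}, the set $Z(N)$ is already cut out by the annihilator of $\Hbul(G,N)$ in $S$. Hence
	\begin{align*}
	\Psi(\phi) \notin Z(N) &\iff \big( \psi_r(\chi_j)(\phi) \big)_j \notin V_A(N) \\
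	&\iff K(\rho,N) \text{ is exact} && \text{(Lemma \ref{lemma:relation}, Proposition \ref{prop:test})} \\
	&\iff \id_{\Mone}(\phi^*N) < \infty && \text{(Lemma \ref{lemma:id}).}
	\end{align*}
Taking $N = M$ and using \eqref{eq:supports} gives the displayed equality. For $r=1$, pullback along $\phi$ commutes with $\End_k$, so the last assertion follows by taking $N = \End_k(M)$ and using condition (2) of Lemma \ref{lemma:id}.
\end{proof}

\end{document}
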